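# Convergence and divergence of the classical Hermite method for the Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymmetrically weighted Hermite method has been used in plasma physics since the 1960s. It conserves mass, momentum and energy, but its convergence has remained open. We prove that the Hermite moment system converges to the Vlasov–Poisson solution at the optimal rate in every dimension. Its usual Fourier–Hermite truncation diverges for generic smooth nonnegative data. A penalty at the Fourier cutoff restores optimal convergence and keeps the conservation laws. For Vlasov–Maxwell, the moment system itself can diverge.

## 1. The problem and the results

### 1.1 The method

Give $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ its normalized measure. Let $M=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $\psi_n=\mathrm{He}_nM/\sqrt{n!}$ for $n\in\mathbb N^d$. For $u=\sum u_n(x)\psi_n(v)$ put
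$$\|u\|_s^2=\sum_{n,k}(1+|k|^2+|n|)^s|\hat u_n(k)|^2,\qquad |u|_s^2=\sum_{n,k}(1+|k|^2)^s|\hat u_n(k)|^2 .$$
For integer $m$, the first norm defines the Sobolev space $\mathcal H^m=H^m(M^{-1}dx\,dv)$. Write $\|\cdot\|=\|\cdot\|_0$.

The raising and lowering operators of this basis are $a^*=-\nabla_v$ and $a=v+\nabla_v$. The operator $\mathcal N=a^*\cdot a$ multiplies $\psi_n$ by $|n|$. The Vlasov–Poisson system reads
$$\partial_tf+L_{\phi[f]}f=0,\qquad L_\phi=v\cdot\nabla_x+\nabla\phi\cdot a^*,\qquad \phi[u]=(-\Delta)^{-1}\Big(u_0-\int u_0\Big).\tag{1}$$

Let $P_N$ keep the modes with $\max n_j\le N$, and $\Pi_K$ those with $\max|k_j|\le K$. Set $P=P_N\Pi_K$ and $X=\operatorname{ran}P$. The *Hermite moment system* and the *Fourier–Hermite method* are
$$\partial_tu+P_NL_{\phi[u]}u=0,\qquad u(0)=P_Nf^{\rm in},\tag{H}$$
$$\partial_tu+PL_{\phi[u]}u=0,\qquad u(0)=Pf^{\rm in}.\tag{FH}$$
Denote their solutions by $f^N$ and $f^{N,K}$.

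### 1.2 Previous results

The method goes back to the 1960s [1]. Holloway [2] identified its conservation laws, and Schumer and Holloway [3] observed numerical instability. The known convergence theorems concern different schemes:

- Gajewski and Zacharias [4] add artificial collisions.
- Manzini, Funaro and Delzanno [5] use symmetrically weighted Hermite functions or Legendre polynomials.
- Bessemoulin-Chatard and Filbet [6] widen the Gaussian in time. For $d=1$ they obtain the velocity error $N^{-(m-1)/2}$.
- Dai [8, 9], following Dai and Després [7], keeps the basis but replaces the polynomial test functions, which are the source of the conservation laws.

In July 2026 Dai wrote that "there is no convergence theory" for (FH) [8]. In [9] he raises the question of an error estimate and notes that none is known in the fixed Gaussian norm. For Vlasov–Maxwell, the lack of a stability theorem is noted in [10, §6.2].

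### 1.3 New results

The key idea of [5] is to add a penalty that cancels exactly the boundary flux that truncation creates in the quadratic energy identity. We apply it to the energy $\int e^{\phi}u^2/M$. The weight $e^\phi$ is due to Guo [11]. Blaustein and Filbet [12] use its stationary version for Hermite schemes.

For this energy the Hermite cutoff creates no flux at all. The only boundary is the Fourier cutoff, so we put the penalty there. Let $\Pi_K^\phi$ be the orthogonal projection onto $\operatorname{ran}\Pi_K$ in $L^2(e^\phi dx)$. With $\phi=\phi[u]$ and $u(0)=Pf^{\rm in}$, define $\tilde f^{N,K}$ by
$$\partial_tu+PL_\phi u=P_N\mathcal R,\qquad \mathcal R_n=-\mathbf 1_{|n|\ge3}\,\Pi_K^\phi(I-\Pi_K)(\nabla\phi\cdot a^*u)_n .\tag{PFH}$$

**Theorem 1.** Let $d\ge1$, let $m>d/2$ be an integer, and let $f\in L^\infty(0,T;\mathcal H^m)$ solve (1). For all large $N$ and $K$, with no relation between them, $f^N$ and $\tilde f^{N,K}$ exist on $[0,T]$, and
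$$\sup_{[0,T]}\|f-f^N\|\le CN^{-m/2},\qquad \sup_{[0,T]}\|f-\tilde f^{N,K}\|\le C(N^{-m/2}+K^{-m}).$$
Here $C$ is independent of $N$ and $K$. Both schemes conserve mass, momentum and total energy.

These are the rates of best approximation on $\mathcal H^m$.

Let $\mathcal S_+$ be the cone of nonnegative functions in the Fréchet space $\bigcap_m\mathcal H^m$.

**Theorem 2.** Let $d=1$ and $\delta>0$. Take any sequence of pairs $(N,K)$ with $N\to\infty$ and $N^\delta\le K\le N^{1/\delta}$. For all $f^{\rm in}$ in a dense $G_\delta$ subset of $\mathcal S_+$, and every $T>0$,
$$\limsup_{N\to\infty}\ \sup_{t\le T}\|f^{N,K}(t)\|=\infty .$$
If $K\ge N^{4/5}$, for example if $K=N$, the same holds in the norm of $L^1(\mathbb T\times[-1,1])$. Finite-time blow-up is counted as an infinite supremum.

Multiplying these data by a Maxwellian in the other velocities gives divergent examples in every dimension.

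**Theorem 3.** The nonrelativistic Vlasov–Maxwell system on $\mathbb T^3\times\mathbb R^3$ has a global positive solution, lying in every $\mathcal H^m$ and with $f^{\rm in}-M\in C_c^\infty$, with the following property. For each $T>0$ there is $c>0$ such that its Hermite moment approximations satisfy, for all large $N$,
$$\sup_{t\le T}\|f^N(t)\|_{L^1(\mathbb T^3\times[-1,1]^3)}\ge e^{c\sqrt N}.$$

Time is continuous throughout. Theorems 2 and 3 concern the distribution function and do not assert that the fields diverge.

## 2. Proof of Theorem 1

Let $\langle u,w\rangle_\phi=\langle e^\phi u,w\rangle$, with norm $\|\cdot\|_\phi$. Scheme (PFH) can be written as $\partial_tu+Q_\phi L_\phi u=0$, where $Q_\phi$ acts as $P$ on the modes $|n|\le2$ and as $P_N\Pi_K^\phi$ on the others. Note that $\|Q_\phi\|\le e^{\|\phi\|_\infty}$.

For $N\ge2$, all three schemes satisfy $\partial_tu_0+\operatorname{div}\int vu\,dv=0$. They also satisfy (1) tested against $v$ and $|v|^2$. Since $\int u_0\nabla\phi=0$ and $\frac{d}{dt}\frac12\int|\nabla\phi|^2=\iint\nabla\phi\cdot vu$, the conservation laws follow.

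Fix $\sigma\in(d/2,m)$. The continuity equation also gives
$$\|\phi\|_{W^{1,\infty}}+\|\partial_t\phi\|_\infty\le C|u|_\sigma .\tag{2}$$
We use the Sobolev product law
$$\|g(x)w\|\le C\|g\|_{H^{s_1}}|w|_{s_2}\qquad(s_1,s_2\ge0,\ s_1+s_2>d/2).\tag{3}$$

**Lemma 4.** For real $u=P_Nu\in\mathcal H^1$ we have $\langle P_NL_\phi u,u\rangle_\phi=0$. For real $u\in X$,
$$|\langle Q_\phi L_\phi u,u\rangle_\phi|\le C(\|\phi\|_{W^{1,\infty}})\|u\|^2 .$$

*Proof.* We have $L_\phi=a\cdot\nabla_x+a^*\cdot(\nabla_x+\nabla\phi)$. In $L^2(e^\phi dx)$ the adjoint of $\nabla_x$ is $-(\nabla_x+\nabla\phi)$. Hence $L_\phi$ is skew for $\langle\cdot,\cdot\rangle_\phi$. The first claim follows because $P_N$ commutes with $e^\phi$.

For the second claim, $\Pi_K^\phi$ can be dropped from the pairing. What remains is
$$-\sum_{|n|\le2}\int e^\phi u_n(I-\Pi_K)(\nabla\phi\cdot a^*u)_n,$$
and $a^*$ is bounded on the modes involved. ∎

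**Lemma 5.** A solution of (H) that satisfies $\|u\|_\sigma\le C_*$ on $[0,t]\subset[0,T]$ satisfies $\|u(t)\|_m\le C(C_*,T)\|u(0)\|_m$, uniformly in $N$.

*Proof.* Let $\Lambda=(1+\mathcal N)^{1/2}$, which commutes with $P_N$. Apply $\Lambda^j\partial_x^\alpha$ to (H), with $j+|\alpha|\le m$. The operators $[\Lambda^j,a]$ and $[\Lambda^j,a^*]$ vanish for $j=0$ and are otherwise dominated by $C\Lambda^{j-1}$. They contribute at most $C(1+\|\nabla\phi\|_\infty)\|u\|_m$.

The remaining commutator terms are
$$\partial^\beta\nabla\phi\cdot\Lambda^ja^*\partial^{\alpha-\beta}u,\qquad 0<\beta\le\alpha .$$
Use (3) with $s_1=\sigma(m+1-|\beta|)/m$ and $s_2=\sigma(|\beta|-1)/m$. This gives the bound
$$C\|u\|_{s_1+|\beta|-1}\|u\|_{s_2+m+1-|\beta|}.$$
Both indices are at most $m$, and their sum is $m+\sigma$. By interpolation the product is at most $C\|u\|_\sigma\|u\|_m$.

Now apply Lemma 4, (2) and Gronwall's inequality to $\sum\|\Lambda^j\partial^\alpha u\|_\phi^2$. Mollification in $x$ justifies the top-order computation. ∎

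For fixed $N$, (H) is a semilinear symmetric hyperbolic system. Its solution therefore continues as long as $\|u\|_m$ stays bounded.

**Comparison.** Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We make two comparisons, in this order:

| | $g$ | $u$ | $Q$ | $\chi$ | $\varepsilon$ |
|---|---|---|---|---|---|
| (i) | $f$ | $f^N$ | $P_N$ | $\chi_0(\mathcal N/N)$ | $N^{-m/2}$ |
| (ii) | $f^N$ | $\tilde f^{N,K}$ | $Q_{\phi[u]}$ | $\chi_0(\lvert k\rvert/K)$ | $K^{-m}$ |

In each case $\|g\|_m\le C$. For (ii) this will follow from (i) and Lemma 5. The function $e=u-\chi g$ satisfies
$$\partial_te+QL_{\phi[u]}e=Q\big([\chi,L_{\phi[g]}]g-\nabla\phi[u-g]\cdot a^*\chi g\big).\tag{4}$$
Also $\|e(0)\|+\|(1-\chi)g\|\le C\varepsilon$. By (3) with $(s_1,s_2)=(1,m-1)$,
$$\|\nabla\phi[u-g]\cdot a^*\chi g\|\le C\|u-g\|\le C(\|e\|+\varepsilon).$$

We claim that the commutator in (4) is $O(\varepsilon)$. In case (i), the entries of $[\chi,a]$ and $[\chi,a^*]$ are $O(N^{-1/2})$ and vanish unless $|n|\ge N/2-1$. This gives the bound $CN^{-1/2}N^{-(m-1)/2}\|g\|_m$.

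In case (ii), the commutator equals $[\chi,\nabla\phi[g]]\cdot a^*g$. The difference $\chi(k)-\chi(k')$ vanishes unless $|k'|+|k-k'|\ge K/2$, so
$$|\chi(k)-\chi(k')|\le CK^{-m}\big(|k-k'|\,|k'|^{m-1}+|k-k'|^m\big).$$
Take absolute values of the Fourier coefficients and apply (3), with $(m,0)$ for the first term and $(1,m-1)$ for the second. This proves the claim.

As long as $|u|_\sigma$ stays bounded, (2), (4) and Lemma 4 give $\|e\|\le C\varepsilon$. It remains to close this bound.

In case (i), assume $\|u\|_\sigma\le\sup\|f\|_\sigma+1$. Lemma 5 and interpolation give $\|u-f\|_\sigma\le CN^{-(m-\sigma)/2}$.

In case (ii), assume $|u|_\sigma\le\sup\|g\|_\sigma+1$. The inverse inequality in $x$ gives $|u|_\sigma\le\|g\|_\sigma+CK^{\sigma-m}$.

For large $N$ and $K$, each assumption is strictly improved, so it holds on all of $[0,T]$. This proves Theorem 1. ∎

**Remarks.** (a) The hypothesis on $f$ holds whenever $f^{\rm in}\in\mathcal H^m$ and the exact potential is smooth on $[0,T]$. Indeed, apply the proof of Lemma 5 to the linear system with that potential, let $N\to\infty$, and use uniqueness for linear transport. For $d=1$, solutions with data in $\mathcal S_+$ are globally smooth (see [6, §3.1]). So for the very data of Theorem 2, (H) and (PFH) converge faster than any power.

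(b) Without the penalty, comparison (ii) gives the error $e^{C\sqrt N}K^{-m}$. Thus (FH) converges if $\log K/\sqrt N\to\infty$, and Theorem 2 needs some upper bound on $K$.

## 3. Proof of Theorem 2

Let $d=1$. Passing to a subsequence, we are in one of two cases.

- **Case I:** $K\ge N^{4/5}$. Let $\mathfrak n$ be the norm of $L^1(\mathbb T\times[-1,1])$.
- **Case II:** $K<N^{4/5}$. Let $\mathfrak n=\|\cdot\|$.

In both cases $\mathfrak n\le\|\cdot\|$, and $\mathfrak n$ is a norm on $X$. *Negligible* means $O(N^{-p})$ for every $p$. Put $\tau=RN^{-1/2}\log N$, where $R$ will be chosen later. Constants may depend on $R$ but never on $N$.

We will show that the uncancelled flux amplifies some perturbation by any prescribed power of $N$ within time $\tau$.

### 3.1 The Fourier cutoff is unstable

Let $\Pi_+$ be the projection onto $H_+=\overline{\operatorname{span}}\{e^{ijx}:j\ge0\}$. For a real trigonometric polynomial $\phi_0$, put $b=\phi_0'/2$, $T_b=\Pi_+b$, and $B=\partial_x+T_b$ on $H_+$. The operator $B$ has compact resolvent and smooth eigenfunctions.

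**Lemma 6.** If $\int b^3\ne0$, then $B$ has an eigenvalue with nonzero real part.

*Proof.* Let $D=-i\partial_x\ge0$ and $\eta>0$. The Dyson series is
$$e^{-\eta(D-iT_b)}=\sum_{q\ge0}(i\eta)^q\int_{s_j\ge0,\ \sum s_j=1}e^{-s_0\eta D}T_b\cdots T_be^{-s_q\eta D}\,ds .$$
By Hölder's inequality for Schatten norms, the $q$-th integral has trace norm at most $\|b\|_\infty^q/(q!(1-e^{-\eta}))$.

Take traces. The terms $q=0$ and $q=2$ are real. The term $q=1$ vanishes because $\int b=0$. The terms $q\ge4$ sum to $O(\eta^3)$.

For $q=3$, note that $T_b$ is banded and $(T_b^3)_{jj}=\int b^3$ for all large $j$. The trace of the integrand is therefore
$$\sum_je^{-\eta j}\big((T_b^3)_{jj}+O(\eta)\big)=\eta^{-1}\!\int b^3+O(1).$$
Hence
$$\operatorname{Im}\operatorname{tr}e^{-\eta(D-iT_b)}=-\tfrac16\eta^2\!\int b^3+O(\eta^3),$$
which is nonzero for small $\eta$. By Lidskii's theorem the trace is the sum of the eigenvalues. By spectral mapping for the point spectrum, $D-iT_b=-iB$ has a nonreal eigenvalue. ∎

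For such $\phi_0$, choose $\varsigma=\pm1$ so that $-\varsigma B$ has an eigenvalue $\lambda$ with $\gamma=\operatorname{Re}\lambda>0$.

### 3.2 Hermite nodes and the background solution

Let $V=P_NvP_N$ on $\operatorname{span}(\psi_0,\dots,\psi_N)$. Its eigenvalues $v_l$ are simple and symmetric about $0$. Let $v_{\max}$ be the largest. The following facts are classical.

**Lemma 7.** The functions $e_l=\psi_{N+1}/(v-v_l)$ are orthonormal eigenvectors of $V$. Moreover $v_{\max}\sim2\sqrt N$ and
$$\sum_{v_l\ne v_{\max}}(v_{\max}-v_l)^{-2}\le CN^{1/3}.$$

*Proof.* Let $\alpha=P_Na^*P_N$. Then $V=\alpha+\alpha^*$ and $[\alpha,V]=-I+(N+1)\psi_N\otimes\psi_N$. Take matrix entries in a real orthonormal eigenbasis.

The diagonal entries give $\langle e_l,\psi_N\rangle=(N+1)^{-1/2}$, after a choice of signs. Hence $(v-v_l)e_l=\psi_{N+1}$. The off-diagonal entries give $\langle\alpha e_l,e_j\rangle=(v_l-v_j)^{-1}$. Since $\langle\alpha e_l,e_l\rangle=v_l/2$,
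$$N\ge\|\alpha e_l\|^2=v_l^2/4+\sum_{j\ne l}(v_l-v_j)^{-2}.$$
Finally, test $V$ on a discrete sine arch supported on the last $q=\lfloor N^{1/3}\rfloor$ indices. This gives $v_{\max}\ge2\sqrt{N-q}\cos\frac{\pi}{q+1}\ge2\sqrt N-CN^{-1/6}$, and the claims follow. ∎

The cosine asymptotics of Hermite functions on compact sets [13, §8.22] also give
$$\|\psi_{N+1}\|_{L^1(-1,1)}\ge cN^{-1/4}.\tag{5}$$

**Lemma 8.** Let $g_N$ be real data with $\sup_N|g_N|_j<\infty$ for each $j$. For large $N$, the solution $F$ of (FH) with datum $g_N$ exists on $[0,\tau]$ and satisfies $\sup_x\|F\|_{\ell^2}\le\sqrt N$. Its potential $\phi_N$ is bounded in every $C^j([0,\tau]\times\mathbb T)$, uniformly in $N$.

*Proof.* Work on an interval where $\|F\|\le C_*:=1+\sup_Ne^{\|\phi_N(0)\|_\infty}\|g_N\|$. For $1\le i\le j$, Sobolev embedding and interpolation give
$$\|\partial_x^{i+1}\phi[u]\,\partial_x^{j-i}u\|\le C|u|_{i-1/4}|u|_{j-i}\le C\|u\|^{1+1/(4j)}|u|_j^{1-1/(4j)} .\tag{6}$$
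By Young's inequality,
$$\frac d{dt}\|\partial_x^jF\|\le\sqrt N\,\big(C_0\|\partial_x^jF\|+C_j\big),$$
with $C_0$ independent of $j$. Thus $|F|_j\le C_jN^\kappa$, with one exponent $\kappa=C_0R$ for all $j$. Interpolating with $\|F\|\le C_*$ gives the bound on $\sup_x\|F\|_{\ell^2}$.

The Hermite coefficients of $F$ obey
$$\partial_tF_n=-\sqrt{n+1}\,\partial_xF_{n+1}-\sqrt n\,\big(\partial_xF_{n-1}+\Pi_K(\phi_N'F_{n-1})\big).$$
With (6), this shows that $y_j=\sup_t|P_jF|_j$ satisfies $y_j\le C_j+C_j\tau y_{j+1}$. Iterate $i$ times, with $i$ fixed so that $\tau^iN^\kappa\le1$. This gives $y_j\le C_j$ for every $j$. Differentiating the coefficient equations in $t$ then bounds all derivatives of $\phi_N$.

Finally, skewness of $L_{\phi_N}$ gives
$$\frac d{dt}\|F\|_{\phi_N}^2=\langle(\partial_t\phi_N)F,F\rangle_{\phi_N}+2\langle(I-\Pi_K)\phi_N'a^*F,F\rangle_{\phi_N}.$$
The last term is $O(K^{-j}N^{\kappa+1})$ for every $j$, so it is negligible. Hence $\|F\|\le C_*-1+o(1)$, and the interval extends to $[0,\tau]$. ∎

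### 3.3 A growing perturbation

**Proposition 9.** Let $\phi_N$ be as in Lemma 8, with $\phi_N(0)=\phi_0$ as in Lemma 6. Fix $p$. For large $N$ there are $t_N\le\tau$ and a real $h\in C^1([0,t_N];X)$ such that:

- (a) $\|h(0)\|\le N^{1-\gamma R/2}$;
- (b) $P_{N/10}h=0$ and $\sup_{t,x}\|h\|_{\ell^2}\le N$;
- (c) $\|\partial_th+PL_{\phi_N}h\|\le N^{-p}$;
- (d) $\mathfrak n(h(t_N))\ge N^{1/10}$.

*Proof.* Let $\nu=v_{\max}$ in Case I and $\nu=\sqrt N$ in Case II. Put $v_*=\varsigma\nu$, $s=\nu t$ and $t_N=R\log N/\nu$.

Let $A_\infty=(-\varsigma B)\oplus(\varsigma\bar B)$, where $\bar B$ is the complex conjugate of $B$, acting on nonpositive frequencies. Choose a circle $\Gamma=\{|z-\lambda|=r\}$ that avoids the spectrum of $A_\infty$, with $r\le\min(\gamma/2,1/(20R))$.

**Step 1: approximate solutions of $w'=A(s)w$.** In each case we will find an operator $A(s)$ such that, for every fixed $q$,
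$$A(s)=A_0+Z(s)+O(N^{-q/6})\qquad(0\le s\le R\log N).$$
Here $Z$ is a polynomial in $s$ of degree at most $q$, with operator coefficients of size $O(N^{-1/5})$. The resolvent of $A_0$ will be uniformly bounded on $\Gamma$. Also, $A_0$ will have a unit eigenvector $\xi$ whose eigenvalue $\lambda'$ lies inside $\Gamma$.

Given this, define
$$U_0=(z-A_0)^{-1}\xi,\qquad U_{j+1}=(z-A_0)^{-1}Z(-\partial_z)U_j,\qquad w_j=\frac1{2\pi i}\oint_\Gamma e^{zs}U_j\,dz .$$
Then $w_0=e^{\lambda's}\xi$, and integration by parts gives $w_{j+1}'=A_0w_{j+1}+Z(s)w_j$. On $\Gamma$ we have $U_j=O(N^{-j/5})$ and $|e^{zs}|\le N^{1/10}|e^{\lambda's}|$. Therefore $w=\sum_{j\le q}w_j$ satisfies
$$w=e^{\lambda's}\big(\xi+O(N^{-1/10})\big),\qquad w'-A(s)w=e^{\lambda's}O(N^{-q/6}).\tag{7}$$
Put $c_N=N^{9/10}e^{-\lambda'R\log N}$, so that $|c_Ne^{\lambda's}|\le N^{9/10}$, with equality at $t=t_N$.

**Step 2: Case I.** On $X$ take
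$$A(s)=-\nu^{-1}PL_{\phi_N(s/\nu)}-i\varsigma K,\qquad A_0=A(0),\qquad \tilde h=c_Ne^{iv_*Kt}w(\nu t).$$
Then $(\partial_t+PL_{\phi_N})\tilde h=\nu c_Ne^{iv_*Kt}(w'-Aw)$. Taylor's formula for $\phi_N$ supplies $Z$.

*The resolvent.* Write $A_0=S+W$, where $W=-\nu^{-1}P\phi_0'a^*$ is uniformly bounded. The operator $S$ is diagonal in the basis $e^{ikx}e_l$, with entries
$$S_{kl}=-i(v_lk+v_*K)/\nu,\qquad |S_{kl}|\ge K-|k||v_l|/\nu .$$
Let $e_\pm$ be the eigenvectors of $V$ for $\pm v_*$. Let $Y_\mu$ be spanned by $e^{i(j-K)x}e_+$ and $e^{i(K-j)x}e_-$ for $0\le j\le\mu$. Identify these vectors with $(e^{ijx},0)$ and $(0,e^{-ijx})$.

For fixed $\mu$ and large $N$, the compressions of $A_0$ and $A_\infty$ to $Y_\mu$ coincide. This is because $\langle a^*e_l,e_l\rangle=v_l/2$ and $\phi_0$ is a trigonometric polynomial. On $Y_\mu^\perp$ we have $|S|\ge\mu$, since for the nonextreme nodes Lemma 7 gives $K(1-|v_l|/\nu)\ge cKN^{-2/3}\to\infty$.

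It follows that the Schur complements of $z-A_0$ and $z-A_\infty$ on $Y_\mu$ differ by $O(1/\mu)$, uniformly on $\Gamma$. For large fixed $\mu$, the resolvent of $A_0$ is therefore bounded on $\Gamma$. The compressions of the two Riesz projections for $\Gamma$ also differ by $O(1/\mu)$. The Riesz projection of $A_\infty$ is nonzero, so $A_0$ has an eigenvalue inside $\Gamma$. Step 1 now applies.

*A uniform bound.* Since $S(z-A_0)^{-1}$ is bounded on $\Gamma$, we also get $\|Sw\|\le C|e^{\lambda's}|$. As $|S_{kl}|\ge K-|k|$, the Cauchy–Schwarz inequality bounds the Fourier coefficients $\tilde h_k$ in $x$:
$$\sum_k\|\tilde h_k\|\le CN^{9/10}.\tag{8}$$

*Low Hermite modes.* If $(z-A_0)U=G$ with $|z|\le C$, then $(z+i\varsigma K)U=G-\nu^{-1}PL_{\phi_0}U$. We have $\|P_nPL_{\phi_0}U\|\le\sqrt{n+1}\,(2K+C)\|P_{n+1}U\|$ and $\nu\sim2\sqrt N$. Hence
$$\|P_nU\|\le\|P_nG\|+\tfrac34\|P_{n+1}U\|\qquad(n\le N/2).$$
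So if $U$ is bounded and $P_nG$ is negligible, then $P_{n-\sqrt N}U$ is negligible. Apply this first to $\xi$, with $G=0$, and then to each of the boundedly many resolvent factors in $U_j$. The coefficients of $Z$ only raise the Hermite index. We conclude that $P_{N/8}\tilde h$ is negligible.

*The local $L^1$ norm.* At the final time, write $e^{-\lambda's}w=\sum c_{kl}e^{ikx}e_l$. By the bound on $Sw$, some basis vector of a fixed $Y_\mu$ has a coefficient $|c_{kl_0}|\ge c$. For this $k$,
$$|S_{kl}|\ge|k||v_l-v_{l_0}|/\nu,\qquad\text{so}\qquad\sum_l|v_l-v_{l_0}|^2|c_{kl}|^2\le CN/K^2 .$$
By Lemma 7, $\sum_{l\ne l_0}|c_{kl}|\le CN^{2/3}/K\to0$.

For $|v_l|>\nu/2$, the function $|e_l|$ is comparable to $|\psi_{N+1}|/\sqrt N$ on $[-1,1]$. So the term $l_0$ dominates all these terms, and by (5) their sum has $L^1(-1,1)$ norm at least $cN^{-3/4}$. The terms with $|v_l|\le\nu/2$ have total norm $O(1/K)=o(N^{-3/4})$. Hence $\mathfrak n(\tilde h(t_N))\ge cN^{3/20}$.

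**Step 3: Case II.** Work in the Fréchet space of smooth functions $w(x,y)$ that have nonnegative $x$-frequencies and are supported in $|y|\le1$. Operator bounds now mean equicontinuity on this space, and Step 1 holds in every $C^j$ norm. Take
$$\tilde h=c_N\sqrt M\,e^{-iK(x-vt)}w(\nu t,x,v-v_*),$$
$$A(s)=-\nu^{-1}\Pi_+\big[(v_*+y)(\partial_x+\phi_N'/2)-\phi_N'(\partial_y+iKs/\nu)\big],$$
with $\phi_N$ evaluated at time $s/\nu$. Direct substitution gives
$$P(\partial_t+L_{\phi_N})\tilde h=\nu c_NP\big[\sqrt M\,e^{-iK(x-vt)}(w'-Aw)\big].$$

Since $K/\nu^2\le N^{-1/5}$, Step 1 applies with $A_0=-\varsigma B$. Its resolvent preserves smoothness by elliptic regularity. For $\xi$ take an eigenfunction for $\lambda$ times a bump function in $y$.

By (7), the bound (8) holds and $\mathfrak n(\tilde h(t_N))\ge cN^{9/10}$. Also $(I-\Pi_K)\tilde h$ is negligible, because $w$ is smooth and $K\ge N^\delta$.

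The operator $\mathcal N-N/4$ acts on $w$ as
$$-(\partial_y+iKt)^2+v_*y/2+y^2/4-1/2,$$
whose coefficients are $O(N^{2/3})$. Thus $\|(\mathcal N-N/4)^j\tilde h\|\le C_jN^{1+2j/3}$ for every $j$. So $P_{N/8}\tilde h$ and $(I-P_N)\tilde h$ are negligible.

**Step 4.** In both cases, replace $\tilde h$ by $(I-P_{N/10})P\tilde h$. The commutator errors involve only $P_{N/8}\tilde h$ and $(I-P)\tilde h$, acted on by operators of polynomially bounded norm. They are therefore negligible. Take $q$ large, and let $h$ be the real or the imaginary part, whichever has the larger $\mathfrak n$-norm at $t_N$. Properties (a)–(d) follow from (7), (8), the lower bounds above and $\operatorname{Re}\lambda'\ge\gamma/2$. ∎

### 3.4 The nonlinear scheme follows the perturbation

**Lemma 10.** If $p$ is large enough, the solution $G$ of (FH) with $G(0)=F(0)+h(0)$ exists on $[0,t_N]$ and satisfies $\|G-F-h\|\le1/K$ there.

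*Proof.* Let $e=G-F-h$, and work on an interval where $\|e\|\le1/K$. Since $\phi[h]=0$,
$$\partial_te+PL_{\phi_N}e=-P(\phi[e]'a^*G)+O(N^{-p}).$$
Because $h$ is large, we estimate $\|\Theta^{-1}e\|$, where
$$\Theta(n,k)=\min(N+1,\ 1+n+k^2/N).$$

*Transport.* The tridiagonal matrix $ik\Theta^{-1}V\Theta$ differs from the skew matrix $ikV$ by entries of size at most
$$\frac{|k|\sqrt{n+1}}{1+n+k^2/N}\le\frac{\sqrt N}2 .$$

*Force.* We have $\Theta(n,k')/\Theta(n+1,k)\le2(1+|k-k'|^2)$, and $\phi_N$ is uniformly smooth. So $\Theta^{-1}P\phi_N'a^*\Theta$ has norm $O(\sqrt N)$.

*Feedback.* For $k\neq0$ we have $\Theta(0,k)\le2|k|$, so $\|\phi[e]'\|_{L^2}\le2\|\Theta^{-1}e\|$. By Lemma 8, property (b) and $\|e\|\le1/K$,
$$\sup_x\|(1+\mathcal N)^{-1/2}G\|_{\ell^2}\le C\sqrt N .$$
Since $\Theta\ge1+n$ on $X$, it follows that $\|\Theta^{-1}P(\phi[e]'a^*G)\|\le C\sqrt N\|\Theta^{-1}e\|$.

Altogether,
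$$\frac d{dt}\|\Theta^{-1}e\|\le C\sqrt N\|\Theta^{-1}e\|+N^{-p},$$
with $C$ independent of $p$. Hence $\|e\|\le(N+1)N^{CR-p}$. For large $p$ this is below $1/(2K)$, so the interval extends to $[0,t_N]$. ∎

### 3.5 The category argument

For $J\in\mathbb N$, let $\mathcal F_J\subset\mathcal S_+$ be the set of data for which, whenever $N\ge J$, the solution of (FH) exists on $[0,1/J]$ with $\mathfrak n\le J$. This set is closed, by continuous dependence for ODEs. Since $\mathcal S_+$ is complete, it suffices by Baire's theorem to show that $\mathcal F_J$ has empty interior.

Suppose $\mathcal F_J$ contains a $\|\cdot\|_m$-ball of $\mathcal S_+$. We may assume that its centre $g$ is a trigonometric polynomial in $x$ and that $\phi_0=\phi[g]$ satisfies $\int(\phi_0')^3\ne0$. To arrange this, first take a Fejér mean in $x$. Then add $\epsilon(3+\sin x+2\sin2x)M\ge0$. This adds $\epsilon(\cos x+\cos2x)$ to $\phi_0'$, so $\int(\phi_0')^3$ becomes a cubic in $\epsilon$ with leading coefficient $3/4$.

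To preserve positivity we need a pointwise bound. If $u(v)$ has Hermite degree at most $N$ and $\|u\|=1$, then $v^ju$ has degree at most $N+j$ and norm at most $(2\sqrt{N+j})^j$. Sobolev's inequality gives
$$|v^ju|/\sqrt M\le C\sqrt{N+j+1}\,(2\sqrt{N+j})^j .$$
Divide by $j!N^{j/2}$ and sum over $j$. For $u\in X$ we obtain
$$|u(x,v)|\le C\sqrt{NK}\,\|u\|\,\sqrt M\,e^{-|v|/\sqrt N}.\tag{9}$$

Let $\beta_N=N^{-m-1}\sqrt M/\cosh(v/\sqrt N)$. It lies in $\mathcal S_+$, does not depend on $x$, and satisfies $\|\beta_N\|_m=O(N^{-m/2-3/4})$.

Using (9) and $K\le N^{1/\delta}$, fix $R$ so large that every $u\in X$ with $\|u\|\le N^{1-\gamma R/2}$ satisfies $|u|\le\beta_N$ and $\|u\|_m\le1/N$ for large $N$. Apply Lemma 8 to $g_N=g+\beta_N$, and then apply Proposition 9 and Lemma 10.

For large $N$, both $g_N$ and $g_N+h(0)$ are nonnegative and lie in the ball, and $t_N\le1/J$. Therefore
$$N^{1/10}\le\mathfrak n(h(t_N))\le\mathfrak n(G(t_N))+\mathfrak n(F(t_N))+1\le2J+1,$$
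which is a contradiction. ∎

## 4. Proof of Theorem 3

The Vlasov–Maxwell system is
$$\partial_tf+v\cdot\nabla_xf+(\mathbf E+v\times\mathbf B)\cdot\nabla_vf=0,$$
$$\partial_t\mathbf E=\operatorname{curl}\mathbf B-\int vf\,dv,\qquad\partial_t\mathbf B=-\operatorname{curl}\mathbf E,$$
with $\operatorname{div}\mathbf E=\int f\,dv-1$ and $\operatorname{div}\mathbf B=0$. Its moment system is obtained by applying $P_N$ to the first equation and to the datum. That system is semilinear symmetric hyperbolic, so its smooth solutions are unique.

Choose a nonzero real $\theta\in C_c^\infty((-1,1)^2)$ whose moments of order at most one vanish. Choose $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Take $\mathbf E(0)=(1,0,0)$, $\mathbf B(0)=0$ and
$$f^{\rm in}=M+\epsilon\,\theta(v_2,v_3)\sum_{j\ge1}e^{-j^{1/4}}\cos(j^3x_1)\,\chi(v_1)\psi_{j+1}(v_1).$$
The series converges in $C_c^\infty$, and $f^{\rm in}>0$ for small $\epsilon$.

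The perturbation carries no charge and no current. So in both the exact and the truncated system, $\mathbf B=0$ and $\mathbf E=(\cos t,0,0)$. The exact solution is the shifted Maxwellian $M_t=M(v-(\sin t,0,0))$ plus a smooth compactly supported term. The truncated solution is
$$f^N=P_NM_t+\epsilon\,g^N(t,x_1,v_1)\,P_N\theta .$$
Here $P_NM_t$ is bounded and $P_N\theta\to\theta$.

Let $k=N^3$, and write the $k$-th Fourier coefficient of $g^N$ as $\frac12e^{-N^{1/4}}u(t)$. With $\alpha$ as in Lemma 7,
$$u'=(-ikV+\alpha\cos t)\,u,\qquad u(0)=P_N(\chi\psi_{N+1}).$$
Put $u=e^{i\vartheta\mathcal N}\tilde u$ with $\vartheta=\cos t/(2k)$. Since $e^{-i\vartheta\mathcal N}\alpha e^{i\vartheta\mathcal N}=e^{-i\vartheta}\alpha$,
$$\tilde u'=\big[(-ik+\tfrac12\cos t)V+O(N/k)\big]\tilde u .$$

Let $\nu=v_{\max}$, with eigenvector $e_+$, and let $\zeta(t)=ikt-\frac12\sin t$. On $[0,\pi/2]$, the operator $\zeta'(t)(\nu-V)$ is dissipative. Duhamel's formula gives
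$$e^{\nu\zeta(t)}u(t)=e^{\zeta(t)(\nu-V)}u(0)+O(N^{-2}).$$

We may assume $T\le\pi/2$. Integrate over $I=[T/2,T]$. For $v_l\ne\nu$, integration by parts and Lemma 7 give $\int_Ie^{(\nu-v_l)\zeta}dt=O(N^{1/6}/k)$. Hence
$$\int_Ie^{\nu\zeta}u\,dt=|I|\,\langle u(0),e_+\rangle\,e_++O(N^{-2}).$$
By Lemma 7 and (5),
$$|\langle u(0),e_+\rangle|=\int\frac{\chi\,\psi_{N+1}^2}{(\nu-v)M}\,dv\ge cN^{-1},\qquad\|e_+\|_{L^1(-1,1)}\ge cN^{-3/4}.$$
Therefore
$$\sup_I\|u\|_{L^1(-1,1)}\ge cN^{-7/4}e^{\nu\sin(T/2)/2}.$$
Since $\nu\sim2\sqrt N$, this growth dominates the factor $e^{-N^{1/4}}$, and the theorem follows. ∎
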